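\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Designs on singular varieties]{Nearly optimal designs on singular
varieties and semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, the size of the smallest $t$-design on
any connected compact semialgebraic set, for any measure that admits designs of
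polynomial size. It is given by the maximum of the reproducing kernel of the
polynomials of degree $t$. In particular, this identifies the growth exponent of
designs on real algebraic varieties with arbitrary singularities. The previous
general bound, due to Kane, is larger by a factor equal to the dimension of the
space of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure with compact support $X\subset\R^n$. The
points $x_1,\ldots,x_N\in X$ form a $t$-design for $\mu$, or a Chebyshev-type
cubature formula, when
\[
\int_X P\,d\mu=\frac1N\sum_{i=1}^N P(x_i)
\]
for every polynomial $P$ of degree at most $t$. Seymour and Zaslavsky
\cite{SZ84} showed that designs exist for all $t$ if $X$ is path-connected. The
central problem is to find the rate of growth of $\N(t)$, the least possible
number of points.

On the interval with the Lebesgue measure, Bernstein \cite{Ber37} proved that
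$\N(t)$ is of order $t^2$. So the answer is not always the dimension of the
space of polynomials. His theorem was extended to Jacobi weights by Kuijlaars
\cite{Kui95} and Kane \cite{Kane15}, and to doubling weights by Gilboa and Peled
\cite{GP}.

On the $d$-dimensional sphere the order is $t^d$, by the theorem of Bondarenko,
Radchenko and Viazovska \cite{BRV13}. Etayo, Marzo and Ortega-Cerd\`a
\cite{EMO18} obtained the same order on every smooth, connected and compact
algebraic manifold, and their paper is our starting point. Gariboldi and Gigante
\cite{GG21} proved the analogue for eigenfunctions of the Laplacian, and Dai and
Feng \cite{DF} found the sharp order for doubling weights on spheres, balls and
simplices.

These results depend on knowing a metric in which polynomials of degree $t$ vary
at scale $1/t$, together with a Bernstein inequality in that metric. Such
information is not available near a general singular point. Moreover, the order
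$t^d$ is false there, as we will see.

A natural candidate for the answer is $B(t)$, the best constant in the Nikolskii
inequality
\[
\max_X P^2\le B(t)\int_X P^2\,d\mu,\qquad \deg P\le t.
\]
Its reciprocal is the minimum of the Christoffel function, and it has been
estimated for many sets, see \cite{DP,CD}. As far as we know, the best general
bound for designs is that of Kane \cite{Kane15}. On a semialgebraic set of
dimension $d$ it gives $\N(t)\lesssim t^dB(t)$.

We show that $B(t)$ is the right quantity for every measure whose support is a
connected compact semialgebraic set. If $B(t)\asymp t^\alpha$, then
\[
t^\alpha\lesssim\N(t)\lesssim t^\alpha(\log t)^{\alpha+4},
\]
and in all cases $\N(t)$ and $B(t)$ have the same growth exponent. No smoothness
of $X$ and no doubling property of $\mu$ is assumed. We do not know whether the
logarithms are needed. Because of them, we do not recover the sharp bounds quoted
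above in the special cases where those apply.

The proof uses neither Brouwer degree nor area regular partitions. We reserve
some nodes at the ends of chords of $X$, arranged in about $\log t$ levels of
decreasing length. A cubature formula with positive weights is rounded to one
with equal weights, and the error is corrected by transferring mass along the
chords of the first level. These transfers are rounded in turn, and the new error
is passed to the next level. The last chords are so straight that the error can
be removed exactly. This scheme is inspired by iterative absorption in
combinatorics \cite{GKLO}, and the rounding relies on a theorem of Banaszczyk
\cite{Ban98}. The main difficulty is to prevent the reserved nodes from
accumulating where $\mu$ is small. We solve it with a trace estimate and a
minimax argument.

\section{Definitions and main results}

Let $X$ be a compact metric space with more than one point, and let $\mu$ be a
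Borel probability measure with support $X$. All functions are real. Given a
finite-dimensional space $W$ of continuous functions on $X$, we denote by $K_W$
its reproducing kernel in $L^2(\mu)$, and we put
\[
B(W)=\max_{x\in X}K_W(x,x)=\max_{f\in W\setminus\{0\}}
\frac{\|f\|_\infty^2}{\|f\|_2^2}.
\]
It follows from the definition that
\begin{equation}\label{basic}
\dim W\le B(W),\qquad |K_W|\le B(W),\qquad
\|f\|_\infty\le B(W)\|f\|_1\quad (f\in W).
\end{equation}
A design for $W$ is a list of points of $X$ on which every $f\in W$ has average
$\int f\,d\mu$.

When $X\subset\R^n$, we write $\P_t$ for the restrictions to $X$ of the
polynomials of degree at most $t$, so that $B(t)=B(\P_t)$. Repeated points are
allowed in the definition of $\N(t)$, but the designs that we construct have
distinct points. We begin with the lower bounds, which hold for any compact
$X\subset\R^n$.

\begin{prop}\label{lower}
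\textup{(a)} For all integers $t\ge1$ and $k\ge2$,
\[
\N(2kt)\ge B(t)\left(\frac{B(t)}{B(kt)}\right)^{1/(k-1)}.
\]
\textup{(b)} If $\N(t)\le At^\alpha$ for all $t\ge1$, then
$B(t)\le A(8t)^\alpha$ for all $t\ge1$.
\end{prop}

\begin{proof}
(a) Take $P\in\P_t$ with $\|P\|_\infty=1$ and $\int P^2d\mu=1/B(t)$. Let $M$ be
the maximum of $P^2$ on a $2kt$-design with $N$ points. Then $M/N\le1/B(t)$, and
\[
\frac1{B(kt)}\le\int P^{2k}d\mu\le M^{k-1}\int P^2d\mu=\frac{M^{k-1}}{B(t)}.
\]
The two inequalities give the result.

(b) We use Moser's iteration. If $R\in\P_s$ and $x_1,\ldots,x_N$ is a
$4s$-design, then
\[
\int R^4d\mu=\frac1N\sum_iR(x_i)^4\le\frac1N\Bigl(\sum_iR(x_i)^2\Bigr)^2
=N\Bigl(\int R^2d\mu\Bigr)^2.
\]
For $P\in\P_t$ and $R=P^{2^{j-1}}$ this reads
$\|P\|_{2^{j+1}}^2\le\N(2^{j+1}t)^{2^{-j}}\|P\|_{2^j}^2$. Multiply over $j\ge1$,
and use that $\sum2^{-j}=1$ and $\sum(j+1)2^{-j}=3$.
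\end{proof}

Thus designs of polynomial size can exist only when $B(t)$ grows at most
polynomially. Our main theorem is the converse, with an almost sharp bound.

\begin{thm}\label{main}
Let $X\subset\R^n$ be a connected compact semialgebraic set, and suppose that
$B(t)=O(t^a)$ for some $a$. There is a constant $C$, depending on $X$ and $\mu$,
such that for every $t\ge2$ and every integer
\[
N\ge C(\log t)^4\,B\bigl(\lceil Ct\log t\rceil\bigr)
\]
there is a $t$-design for $\mu$ consisting of $N$ distinct points.
\end{thm}

In the opposite direction, Proposition~\ref{lower}(a) with $k$ a large multiple
of $\log t$ gives $\N(\lceil Ct\log t\rceil)\ge B(t)/e$ under the same
hypothesis. So the two sequences agree up to logarithmic factors in the size and
in the degree.

\begin{cor}\label{exponent}
Let $\mu$ be any probability measure whose support is a connected compact
semialgebraic set. Then
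\[
\limsup_{t\to\infty}\frac{\log\N(t)}{\log t}
=\limsup_{t\to\infty}\frac{\log B(t)}{\log t},
\]
where both sides may be infinite. If $B(t)\asymp t^\alpha$, then
$t^\alpha\lesssim\N(t)\lesssim t^\alpha(\log t)^{\alpha+4}$.
\end{cor}

The growth hypothesis always holds for the natural measure on a singular variety.
We say that $X$ has pure dimension $d$ if all its nonempty relatively open
subsets have dimension $d$.

\begin{prop}\label{hausdorff}
Let $X$ be a compact semialgebraic set of pure dimension $d\ge1$, and let $\mu$
be its normalized $d$-dimensional Hausdorff measure. Then $B(t)=O(t^a)$ for some
$a$.
\end{prop}

\begin{remark}
The exponent depends on the singularities. Let $\kappa\ge1$ be an integer. Recall
that for the weight $u^\gamma$ on $[0,1]$, $\gamma\ge0$, one has
$B(t)\asymp t^{2\gamma+2}$, by the classical estimates for Jacobi polynomials
\cite{Sze}. On the algebraic surface $x^2+y^2=z^{2\kappa+1}(1-z)$, the projection
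of the area to the $z$-axis has density at most $Cz^{\kappa+1/2}$. Polynomials in
$z$ then give $B(t)\gtrsim t^{2\kappa+3}$. Hence the exponent of $\N(t)$ is
unbounded among surfaces with a single singular point.

For the cusp $\{0\le x\le1,\ 0\le y\le x^\kappa\}$ with the area measure,
$B(t)\asymp t^{2\kappa+2}$. The lower bound comes from polynomials in $x$. For
the upper bound at a point $(x_0,y_0)$ with $x_0\le1/2$, apply the
one-dimensional inequality to $u\mapsto P(x_0+u,y_0+su^\kappa)$ on $[0,1/2]$, and
integrate over $s\in[0,1]$. For $x_0\ge1/2$, the coordinates $(u,su^\kappa)$ on
$[1/2,1]\times[0,1]$ give the bound $O(t^4)$. So $\N(t)=t^{2\kappa+2+o(1)}$,
while Kane's theorem gives $O(t^{2\kappa+4})$.
\end{remark}

Theorem~\ref{main} comes from a result about arbitrary spaces of functions, in
which the constants are absolute. We write $V^j$ for the span of the products of
$j$ elements of $V$.

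\begin{defn}
A path $\gamma:[0,1]\to X$ has \emph{order at most $q$} for $V$ if, for each
$f\in V$, one can cut $[0,1]$ into at most $q$ intervals on which $f\circ\gamma$
is monotone, not necessarily strictly.
\end{defn}

\begin{thm}\label{general}
There are absolute constants $k_0$ and $C_0$ with the following property. Let $V$
be a finite-dimensional space of continuous functions on $X$ that contains the
constants and separates points. Suppose that any two points of $X$ are joined by
a path of order at most $q$ for $V$. Let $k\ge k_0$ be an integer such that
$q\,B(V^{2k+1})\le e^k$. Then for every integer
\[
N\ge C_0k^4B(V^{2k+1})
\]
there is a design for $V$ consisting of $N$ distinct points.
\end{thm}

\begin{remark}
One cannot replace $V^{2k+1}$ by $V$. Let $X$ be a star with an odd number $m$ of
edges, and let $V$ consist of the continuous functions that are affine on each
edge. Let $\mu$ be uniform on the vertices, so that $B(V)=m+1$. Suppose that
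there is a design with $N=(m+1)(l+\frac12)$ points, where $l$ is an integer. Each
edge contributes at least $1/2$ to the sum of the function that is $1$ at the
centre and $0$ at the leaves. Hence $l+\frac12\ge m/2$, which excludes values of
$N$ of order $m^2$. By compactness, the same holds for small perturbations of
$\mu$ with full support.
\end{remark}

The geometry of $X$ enters only through $\log q$, so a crude estimate is enough.

\begin{prop}\label{paths}
Any two points of a connected compact semialgebraic set $X\subset\R^n$ are joined
by a path of order at most $C_Xt^{2n+1}$ for $\P_t$.
\end{prop}

A segment has order at most $t$ for $\P_t$. Therefore Theorem~\ref{main} also
holds, with the same proof, when any two points of $X$ are joined by a polygonal
line with a bounded number of segments. This covers all star-shaped compact sets.

We will need two known results. The first is Banaszczyk's theorem \cite{Ban98}
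for the cube, combined with the rounding argument of Lov\'asz, Spencer and
Vesztergombi \cite{LSV86}. The second is the matrix Chernoff inequality
\cite{Tro12}.

\begin{thm}\label{round}
Let $v_1,\ldots,v_r\in\R^p$ have Euclidean norm at most $1$, and let
$z_1,\ldots,z_r\in\R$. There are
$z_l'\in\{\lfloor z_l\rfloor,\lceil z_l\rceil\}$ such that
\[
\Bigl\|\sum_l(z_l-z_l')v_l\Bigr\|_\infty\le C\sqrt{\log(2p)},
\]
where $C$ is an absolute constant.
\end{thm}

\begin{thm}\label{chernoff}
Let $Y_l$ be finitely many independent random positive semidefinite $p\times p$
matrices with $\|Y_l\|\le R$ and $\sum\mathbb{E}Y_l=I$. Then
$\sum Y_l\ge\frac12I$ with probability at least $1-pe^{-1/(8R)}$.
\end{thm}

\section{Proofs}

We first prove Theorem~\ref{general}. Put
\[
m=\dim V,\qquad W=V^{2k+1},\qquad B=B(W),\qquad\varepsilon=e^{-2k}.
\]
Since $V\subset V^2\subset W$, the bounds \eqref{basic} hold for these three
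spaces with the constant $B$, and $qm\le qB\le e^k$. Until the end of the proof
of Theorem~\ref{general}, the constants $C,C_1,C_2,\rho,h$ are absolute and do
not depend on $k_0$ or $C_0$. We write $\osc f=\max f-\min f$.

We start by cutting the paths into almost straight arcs.

\begin{lem}\label{straight}
There is an integer $J\le Ck$ such that every path of order at most $q$ can be
cut into $2^J$ consecutive arcs, some of them possibly points, with the following
property. Any two distinct points $a,b$ of one arc are joined by a path
$\gamma_{ab}:[0,1]\to X$ that is not constant on any interval and satisfies
\begin{equation}\label{linear}
\bigl|f(\gamma_{ab}(\tau))-f(\gamma_{ab}(\tau'))-(\tau-\tau')(f(b)-f(a))\bigr|
\le\varepsilon2^{-J}|\tau-\tau'|\osc f
\end{equation}
for all $f\in V$ and $\tau,\tau'\in[0,1]$.
\end{lem}

\begin{proof}
Let $f_1,\ldots,f_m$ be the Lagrange basis of $V$ at $m$ points that maximize the
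modulus of the interpolation determinant. Then $\|f_j\|_\infty\le1$, and the
coefficients of any $f\in V$ in this basis are at most $\|f\|_\infty$ in modulus.
Put $\ell=\lceil4qm^2/\varepsilon\rceil$, and let $J$ be the least integer with
$2^J\ge6m^2q^2\ell$. Clearly $J\le Ck$.

Let $\gamma$ have order at most $q$. Each $f_j\circ\gamma$ has variation at most
$2q$. As $V$ separates points, we can reparametrize $\gamma$ on an interval
$[0,L]$, with $L\le2qm$, so that the variations of
$f_1\circ\gamma,\ldots,f_m\circ\gamma$ on any subinterval add up to its length.

Cut $[0,L]$ into at most $mq$ intervals on which all the $f_j\circ\gamma$ are
monotone. On each of them $g(\gamma(u))-u$ is constant, for a suitable
$g=\sum\pm f_j\in V$. Cut this interval into at most $3mq\ell$ pieces on which
all the functions
\[
\Bigl(f_j-\frac p\ell\,g\Bigr)\circ\gamma,\qquad1\le j\le m,\quad
p=-\ell,\ldots,\ell,
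\]
are monotone. On a piece, the difference quotients of $f_j\circ\gamma$ belong to
$[-1,1]$, and for each $p$ they are all at least $p/\ell$ or all at most
$p/\ell$. So any two of them differ by at most $1/\ell$.

Finally, cut at the multiples of $2^{1-J}L$. We obtain at most $2^J$ intervals,
each of length at most $4qm2^{-J}$, and we add degenerate ones to have exactly
$2^J$. If $a=\gamma(u)$ and $b=\gamma(u')$ with $u,u'$ in the same interval, set
$\gamma_{ab}(\tau)=\gamma(u+\tau(u'-u))$. For $f=f_j$, the left side of
\eqref{linear} is at most $4qm2^{-J}|\tau-\tau'|/\ell$. For a general $f$,
subtract a constant so that $\|f\|_\infty\le\osc f$, and expand in the basis.
\end{proof}

For each pair of points of $X$, fix a path of order at most $q$ joining them, and
cut it as in the lemma. For $0\le i\le J$, group its arcs into $2^i$
\emph{blocks} of $2^{J-i}$ consecutive arcs. A \emph{chord of level $i$} is a
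pair $e=(a_e,b_e)$ of points that lie in one such block. We write
\[
\Delta_ef=f(b_e)-f(a_e),\qquad
|f|_i=\sup\{|\Delta_ef|:e\text{ is a chord of level }i\}.
\]
Every pair of points is a chord of level $0$. A block of level $i-1$ is the union
of two blocks of level $i$ with a common point. Hence
\begin{equation}\label{levels}
|f|_0=\osc f,\qquad|f|_{i-1}\le2|f|_i,\qquad\osc f\le2^J|f|_i.
\end{equation}
For a finite family $F$ of chords, with repetitions allowed, we put
\[
\Gamma_F(f)=\sum_{e\in F}|\Delta_ef|^2,\qquad
\beta_F(f)=\sum_{e\in F}\bigl(f(a_e)+f(b_e)\bigr).
\]

We want a family for which $\Gamma_F$ controls $|\cdot|_i$, while $\beta_F$ is
dominated by a moderate multiple of $\mu$. The next lemma achieves this for a
single test function, and it is the main step. The greedy selection is the
determinant argument used in online learning, see \cite{DHK08}. Counting points
through the trace of a compressed multiplication operator is an idea of Landau
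\cite{Lan67}.

\begin{lem}\label{oneweight}
Let $0\le i\le J$, and let $w\in V^2$ satisfy $w\ge1$ and $\int w\,d\mu\le2$.
There is a finite family $F$ of chords of level $i$ such that
\[
|f|_i^2\le4k\,\Gamma_F(f)\quad(f\in V),\qquad\beta_F(w)\le C_1kB.
\]
\end{lem}

\begin{proof}
By \eqref{basic}, $w\le2B\le2^{3k}$. So $X$ is covered by the sets
\[
X_s=\{2^s\le w\le2^{s+1}\},\qquad s=0,\ldots,3k-1.
\]
We say that a chord of level $i$ has class $s$ if both its ends are in $X_s$. Put
$\eta=2^{-J}/(6k)$.

For each $s$ we build a family $F_s$, starting from the empty one. If there are a
chord $c$ of class $s$ and a function $f\in V$ with
\[
|\Delta_cf|^2>\eta^2\|f\|_2^2+\Gamma_{F_s}(f),
\]
we add $c$ to $F_s$ and repeat. Regard $\Gamma_{F_s}$ as a positive semidefinite
operator on $V\subset L^2(\mu)$. Each step is a rank one update that at least
doubles $\det(I+\eta^{-2}\Gamma_{F_s})$. Thus $n_s=|F_s|$ satisfies
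\begin{equation}\label{det}
2^{n_s}\le\det(I+\eta^{-2}\Gamma_{F_s}).
\end{equation}
Since $|\Delta_ef|^2\le4B\|f\|_2^2$, the right side is at most
$(1+4n_sB\eta^{-2})^m$. From $\log_2(1+x)\le2\sqrt x$ we get
$n_s\le16m^2B\eta^{-2}$. Therefore the process stops. As $m$, $B$ and $1/\eta$
are at most $e^{Ck}$, there is an absolute constant $\rho$ such that
\begin{equation}\label{rho}
4n_sB\eta^{-2}\le\rho^{2k}.
\end{equation}
Let $F$ be the union of the final families $F_s$.

Let $c=(a,b)$ be any chord of level $i$. Its block is connected, so it contains
points where $w$ takes each power of $2$ between $w(a)$ and $w(b)$. These points
decompose $\Delta_c$ as a sum of differences along chords of level $i$, at most
one of each class. We may assume that $f$ has mean zero, and then
$\|f\|_2\le2^J|f|_i$ by \eqref{levels}. The stopping rule and the Cauchy--Schwarz
inequality give
\[
|\Delta_cf|^2\le3k\sum_s\bigl(\eta^2\|f\|_2^2+\Gamma_{F_s}(f)\bigr)
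\le\tfrac14|f|_i^2+3k\,\Gamma_F(f).
\]
Taking the supremum over $c$, we obtain the first assertion.

To prove the second, we improve the estimate of the determinant. Let $T:W\to W$
be multiplication by $w$ followed by the orthogonal projection onto $W$. It is a
positive operator, and its eigenvalues $\lambda_j$ satisfy
\begin{equation}\label{trace}
\sum_j\lambda_j=\tr T=\int w(x)K_W(x,x)\,d\mu(x)\le2B.
\end{equation}
If $f\in V$, then $w^jf\in W$ for all $j\le k$, and so $T^kf=w^kf$. For
$x\in X_s$ it follows that
\[
|f(x)|\le2^{-sk}|w(x)^kf(x)|\le2^{-sk}\sqrt B\,\|T^kf\|_2.
\]
Together with \eqref{rho}, this gives
\[
\eta^{-2}\Gamma_{F_s}(f)\le\bigl\|(\rho2^{-s}T)^kf\bigr\|_2^2,\qquad f\in V.
\]
By \eqref{det} and the interlacing of the eigenvalues of a compression,
\[
2^{n_s}\le\prod_j\bigl(1+(\rho2^{-s}\lambda_j)^{2k}\bigr).
\]
Now $\log(1+y^{2k})\le2k\min(y^{1/2},y^2)$ for $y\ge0$. Summing two geometric
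series, we see that
\[
\sum_{s\ge0}2^s\log\bigl(1+(2^{-s}x)^{2k}\bigr)\le Ckx,\qquad x\ge0.
\]
We apply this with $x=\rho\lambda_j$ and use \eqref{trace}. The result is
\[
\beta_F(w)\le4\sum_s2^sn_s\le Ck\rho\sum_j\lambda_j\le C_1kB.\qedhere
\]
\end{proof}

Next we find one family that works for all test functions. The sampling step
follows the sparsification method of Spielman and Srivastava \cite{SS11}.

\begin{lem}\label{family}
For each $0\le i\le J$ there is a finite family $F_i$ of chords of level $i$ such
that, for all $f\in V$,
\begin{align}
k|f|_i^2&\le\Gamma_{F_i}(f),\label{span}\\
\beta_{F_i}(f)&\le C_2k^3B\int f\,d\mu\qquad\text{if }f\ge0.\label{carleson}
\end{align}
\end{lem}

\begin{proof}
We may assume that $C_1\ge1$. Consider the compact convex set
\[
G=\Bigl\{g\in V^2:g\ge0,\ \int g\,d\mu=1\Bigr\}.
\]
For each $g\in G$, Lemma~\ref{oneweight} with $w=1+g$ provides a family $F$ with
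$\beta_F(g)<2C_1kB$. By compactness, finitely many of these families are enough
for all $g\in G$. By the minimax theorem, some convex combination of the
corresponding functionals $\beta_F$ is at most $2C_1kB$ on all of $G$.

Multiply the coefficients of this combination by $64k^2$, and split them into
parts of size at most $1$. We obtain a finite list of chords $c$ of level $i$,
with weights $p_c\in(0,1]$, such that
\begin{align*}
\bar\Gamma(f):=\sum_cp_c|\Delta_cf|^2&\ge16k|f|_i^2&&(f\in V),\\
\bar\beta(g):=\sum_cp_c\bigl(g(a_c)+g(b_c)\bigr)&\le D\int g\,d\mu&&
(g\in V^2,\ g\ge0),
\end{align*}
where $D=128C_1k^3B$. Let $\xi_c\in\{0,1\}$ be independent random variables with
means $p_c$, and let $F_i$ consist of the chords with $\xi_c=1$.

On $V$ modulo the constants, $\bar\Gamma$ is a Euclidean structure in which each
form $|\Delta_cf|^2$ has norm at most $1/(16k)$. By Theorem~\ref{chernoff},
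$\Gamma_{F_i}\ge\bar\Gamma/2$ with probability at least
$1-me^{-2k}\ge1-e^{-k}$. In that case \eqref{span} holds.

For \eqref{carleson}, write $K=K_V$ and define
\[
Z(y)=\sum_c(\xi_c-p_c)\bigl(K(a_c,y)+K(b_c,y)\bigr).
\]
Then $\beta_{F_i}(f)=\bar\beta(f)+\int fZ\,d\mu$ for $f\in V$. For fixed $y$, the
terms of $Z(y)$ are independent, centred and bounded by $2B$. As
$K(\cdot,y)^2\in V^2$, their total variance is at most
\[
2\bar\beta\bigl(K(\cdot,y)^2\bigr)\le2DK(y,y)\le2DB.
\]
Bernstein's inequality for sums of independent variables gives
$\mathbb{P}(Z(y)\ge u)\le e^{-u/(6B)}$ for $u\ge D$. Since $B\le e^k$, it follows
that
\[
\mathbb{E}\int(Z-D)_+\,d\mu\le6Be^{-D/(6B)}\le\frac1{2B}.
\]
So $\int(Z-D)_+\,d\mu\le1/B$ with probability at least $1/2$. In that case, for
$f\ge0$ in $V$, we get from \eqref{basic} that
\[
\beta_{F_i}(f)\le2D\int f\,d\mu+\frac{\|f\|_\infty}B\le(2D+1)\int f\,d\mu.
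\]
With positive probability both events occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take the families $F_0,\ldots,F_J$ of Lemma~\ref{family}, and discard the chords
with $a_e=b_e$. Applying \eqref{carleson} to $f=1$ and choosing $k_0$ large, we
have
\begin{equation}\label{size}
|F_i|\le C_2k^3e^k\le\frac1{8\varepsilon}.
\end{equation}
Let $E$ be the space of linear functionals on $V$ that vanish on the constants,
and let $\|\cdot\|_i$ be the norm on $E$ dual to $|\cdot|_i$. By \eqref{span} and
the Riesz representation theorem, there are linear maps $U_i:E\to\R^{F_i}$ with
\begin{equation}\label{inverse}
\lambda=\sum_{e\in F_i}(U_i\lambda)_e\Delta_e,\qquad
\|U_i\lambda\|_2\le k^{-1/2}\|\lambda\|_i.
\end{equation}
By \eqref{levels}, a chord $c$ of level $i$ or $i-1$ has $\|\Delta_c\|_i\le2$. We
apply Theorem~\ref{round} to the vectors $\frac12\sqrt k\,U_i\Delta_c$, noting
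that $\log(2|F_i|)\le2k$. It yields an absolute integer $h\ge4$ with the
following property.

\smallskip
\noindent$(*)$ Given finitely many chords $c$ of level $i$ or $i-1$ and real
numbers $y_c$, there are $y_c'\in\{\lfloor y_c\rfloor,\lceil y_c\rceil\}$ such
that
\[
\sum_c(y_c-y_c')\Delta_c=\sum_{e\in F_i}z_e\Delta_e,\qquad|z_e|\le h/4.
\]

\emph{The first nodes.} We reserve $2h$ nodes for each chord of
$F_0,\ldots,F_J$. What remains to be represented is the functional
\[
\Lambda(f)=N\int f\,d\mu-h\sum_{i=0}^J\beta_{F_i}(f),\qquad f\in V.
\]
Recall that $J\le Ck$. If $C_0$ is large, \eqref{carleson} gives
$\Lambda(f)\ge\frac N2\int f\,d\mu$ for all $f\ge0$ in $V$. In particular
$N'=\Lambda(1)$ is an integer, and $N'\ge N/2\ge m$. By the separation theorem
and Carath\'eodory's theorem, $\Lambda$ is represented by a positive measure of
mass $N'$ with at most $m$ atoms.

We split this measure into $N'$ probability measures with at most two atoms each,
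as in Walker's alias method \cite{Wal77}. Add atoms of mass zero until there are
exactly $N'$. Remove the lightest atom, together with the part of the heaviest
one needed to complete a unit mass. There remain $N'-1$ atoms with total mass
$N'-1$, and we repeat. In this way
\[
\Lambda(f)=\sum_c\bigl(f(a_c)+y_c\Delta_cf\bigr),\qquad0\le y_c\le1,
\]
where $c$ runs over $N'$ chords of level $0$. Round the $y_c$ by $(*)$ with
$i=0$. Place a node at $a_c$ if $y_c'=0$, and at $b_c$ if $y_c'=1$. The nodes $x$
placed so far satisfy, with $i=0$,
\begin{equation}\label{invariant}
N\int f\,d\mu=\sum_xf(x)+\sum_{e\in F_i}z_e\Delta_ef
+h\sum_{j=i}^J\beta_{F_j}(f),\qquad|z_e|\le h/4,
\end{equation}
for all $f\in V$.

\emph{From one level to the next.} Suppose that \eqref{invariant} holds for some
$i<J$. Round the $z_e$ to integers $z_e'$ by $(*)$, applied with $i+1$ in place
of $i$. Then $|z_e'|\le h$, so we can place $h-z_e'$ nodes at $a_e$ and $h+z_e'$
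nodes at $b_e$, for each $e\in F_i$. These nodes contribute
$h\beta_{F_i}(f)+\sum z_e'\Delta_ef$. Hence \eqref{invariant} holds for $i+1$,
with the new coefficients given by $(*)$. We continue until $i=J$.

\emph{The last level.} For $e\in F_J$, let $\gamma_e=\gamma_{a_eb_e}$ be the path
of Lemma~\ref{straight}, and define $r_e(\tau)\in E$ by
\[
f(\gamma_e(\tau))=f(a_e)+\tau\Delta_ef+r_e(\tau)f.
\]
Then $r_e(0)=0$. By \eqref{linear} and \eqref{levels},
$\|r_e(\tau)-r_e(\tau')\|_J\le\varepsilon|\tau-\tau'|$. For
$\tau\in[0,1]^{F_J}$ put $r(\tau)=\sum_er_e(\tau_e)$. From \eqref{size} and
\eqref{inverse} we get
\begin{equation}\label{contraction}
\|U_Jr(\tau)-U_Jr(\tau')\|_\infty\le\tfrac18\|\tau-\tau'\|_\infty.
\end{equation}
Therefore the map
\[
\tau\longmapsto\bigl(\tfrac12,\ldots,\tfrac12\bigr)+\frac z{2h}-U_Jr(\tau)
\]
is a contraction of $[0,1]^{F_J}$ into $[\frac14,\frac34]^{F_J}$. Let $\tau$ be
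its fixed point, and place $2h$ nodes at each $\gamma_e(\tau_e)$. Their
contribution is
\[
h\beta_{F_J}(f)+2h\Bigl(\sum_e\bigl(\tau_e-\tfrac12\bigr)\Delta_ef+r(\tau)f\Bigr)
=h\beta_{F_J}(f)+\sum_ez_e\Delta_ef.
\]
By \eqref{invariant}, we have obtained a design for $V$. It has
$N'+2h\sum_i|F_i|=N$ nodes.

\emph{Distinct nodes.} The nodes of the last level form $2h\ge3$ groups, each
with one node on every path $\gamma_e$ and with parameters in $(0,1)^{F_J}$.
Suppose that two nodes of the design coincide. Move one of them slightly to a
different point, along its path if it belongs to a group. This is possible
because $X$ has no isolated points and the $\gamma_e$ are not constant on any
interval. The sum of the evaluations changes by a small $\lambda\in E$.

Choose a group that contains neither of the two nodes, and let $\tau^0$ be its
parameters. By \eqref{contraction}, the map
\[
\tau\longmapsto\tau^0-U_J\bigl(\lambda+r(\tau)-r(\tau^0)\bigr)
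\]
is a contraction of the ball $\|\tau-\tau^0\|_\infty\le2\|\lambda\|_J$. Moving
the group to the fixed point cancels $\lambda$, so we have a design again. If the
first move is small enough, the parameters stay in $(0,1)$ and no new coincidence
appears. After finitely many such steps all the nodes are distinct.
\end{proof}

It remains to apply this to semialgebraic sets. From now on the constants may
depend on $X$ and $\mu$. We refer to \cite{BCR98} for the standard facts of
semialgebraic geometry.

\begin{proof}[Proof of Proposition~\ref{paths}]
By the triangulation theorem there is a semialgebraic homeomorphism $\phi$ from a
connected finite simplicial complex onto $X$. Any two points of the complex are
joined by a polygonal line with a bounded number of segments, each inside a
closed simplex. So it is enough to consider $\gamma(u)=\phi((1-u)a+ub)$, with
$a,b$ in the same simplex.

By the Tarski--Seidenberg theorem, the sets
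\[
S_{a,b}=\{(u,\gamma(u),\gamma'(u)):\gamma\text{ is differentiable at }u\}
\subset\R^{2n+1}
\]
form a semialgebraic family. Hence they are defined by a bounded number of
polynomials of bounded degree. The number of points where $\gamma$ is not
differentiable is also bounded independently of $a$ and $b$.

Let $P$ have degree at most $t$. By the Oleinik--Petrovskii--Thom--Milnor bound
\cite[Chapter~7]{BPR06}, the set
\[
\{(u,x,v)\in S_{a,b}:\langle\nabla P(x),v\rangle=0\}
\]
has at most $Ct^{2n+1}$ connected components. The same is true of its projection
to the $u$-axis. Cut $[0,1]$ at the endpoints of the components of this
projection, and at the points where $\gamma$ is not differentiable. Inside each
resulting interval, $(P\circ\gamma)'$ either vanishes identically or never
vanishes. So $P\circ\gamma$ is monotone there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hausdorff}]
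The set $X$ is a finite union of compact sets of the form
$\{g_1\ge0,\ldots,g_s\ge0\}$, with $g_j$ polynomials. Each of them is the image
of the compact algebraic set $\{(x,y):y_j^2=g_j(x),\ 1\le j\le s\}$ under a
projection that is at most $2^s$-to-one. Resolve the singularities of the
$d$-dimensional irreducible components of these algebraic sets \cite{Hir64}. We
obtain finitely many smooth, compact and connected algebraic manifolds $Y$ of
dimension $d$, and polynomial maps $\pi:Y\to X$ with bounded multiplicity outside
a null set. The union of their images is closed, and it is dense because $X$ has
pure dimension. So it is all of $X$.

On each $Y$ the tangential Markov inequality of \cite{BLMT95} holds: the
tangential gradient of a polynomial $Q$ is bounded by $C\deg Q\,\max_Y|Q|$. Thus,
for $P\in\P_t$, we have $|P\circ\pi|\ge\|P\|_\infty/2$ on a ball of radius $c/t$
in one of the manifolds $Y$. The square of the Jacobian of $\pi$ is real analytic
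and not identically zero, so it vanishes to bounded order. Hence the integral of
the Jacobian over that ball is at least $ct^{-a}$, for some fixed $a$. The area
formula gives $\int P^2d\mu\ge ct^{-a}\|P\|_\infty^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{exponent}]
Take $V=\P_t$, so that $V^{2k+1}=\P_{(2k+1)t}$. Proposition~\ref{paths} allows us
to take $q\le C_Xt^{2n+1}$. Let $k=\lceil A\log t\rceil$. If the constant $A$ is
large enough, then for all $t\ge2$ we have $k\ge k_0$ and
\[
q\,B((2k+1)t)\le Ct^{2n+1+a}(2k+1)^a\le e^k.
\]
Theorem~\ref{general} gives a $t$-design with $N$ distinct points for every
$N\ge C_0k^4B((2k+1)t)$. This proves Theorem~\ref{main}.

In particular, $B(t)=O(t^\alpha)$ implies
$\N(t)=O(t^\alpha(\log t)^{\alpha+4})$. By Proposition~\ref{lower}(b),
$\N(t)=O(t^\alpha)$ implies $B(t)=O(t^\alpha)$. So the two exponents are equal.
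Finally, if $B(t)\asymp t^\alpha$, Proposition~\ref{lower}(a) with $k=2$ gives
$\N(4t)\gtrsim t^\alpha$, and $\N$ is nondecreasing.
\end{proof}

\end{document}
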